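\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\Ndiag}{\mathcal N^{\mathrm{diag}}}
\newcommand{\Nall}{\mathcal N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Min}{\operatorname{Min}}

\title[An exact criterion for harmonic norms]{An Exact Criterion for Harmonic Norms on Quiver Representations over Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

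\begin{document}

\begin{abstract}
Let $K$ be a field with a non-Archimedean absolute value, complete or not.
We show that a representation of a finite quiver over $K$ has a harmonic
norm, as defined by Haiden--Katzarkov--Kontsevich--Pandit, if and only if it
is semistable and each arrow has the same rank as on the associated
polystable representation. For complete $K$, Ben-Bassat had shown that
polystability is sufficient and semistability is necessary. Our main tool is
a descent theorem: every norm over every valued extension of $K$ can be
replaced by a split norm over $K$ with the same determinants and no larger
partial sums of singular values. The attainable bounds form a convex
polyhedron. We deduce that the harmonic singular values are unique, that the
minimizer of the potential nearest to a split norm is split, and that the
distance to the minimizers obeys a linear error bound independent of the
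field. The gradient flow of the potential converges exactly when a harmonic
norm exists.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By a \emph{valued field} we mean a field $K$ with a non-Archimedean absolute
value $|\cdot|:K\to\R_{\geq0}$, possibly trivial. It need not be complete or
Henselian. A \emph{valued extension} $L/K$ is any field extension with an
absolute value extending that of $K$.

Let $Q$ be a finite quiver with vertices $Q_0$ and arrows $a:s(a)\to t(a)$,
and let $E=(E_i,\rho(a))$ be a finite-dimensional representation over $K$.
Write $d_i=\dim E_i$, $r_a=\rk\rho(a)$, and $E_L=E\otimes_KL$. Given
$\theta\in\R^{Q_0}$, the degree of a subrepresentation $U$ is
$\theta(U)=\sum_i\theta_i\dim U_i$. The representation $E$ is
\emph{$\theta$-semistable} if $\theta(E)=0$ and all $\theta(U)\geq0$. The
semistable representations form an abelian category of finite length. Its
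simple objects are called \emph{stable} and its semisimple objects
\emph{polystable}. For semistable $E$, let $E^{\mathrm{ps}}$ be the direct
sum of its Jordan--H\"older factors in this category.

Over $\mathbb C$, King's form of the Kempf--Ness theorem is an equivalence:
the moment-map equation for Hermitian metrics on $E$ is solvable exactly when
$E$ is polystable \cite{KN,King}. Haiden, Katzarkov, Kontsevich, and Pandit
(HKKP) introduced a non-Archimedean counterpart of this equation
\cite[Section~6]{HKKP}. It depends on $\theta$ and on a convex function $f_a$
for each arrow, called a \emph{weak ramp}. Its solutions, the \emph{harmonic
norms}, are the split norms $h=(h_i)$ that minimize the potential
\begin{equation}\label{eq:potential}
 S_E(h)=\sum_a\sum_{j=1}^{r_a}f_a(\sigma_{a,j}(h))+\tau(h),
 \qquad \tau(h)=-\sum_i\theta_i\ell_i(h).
\end{equation}
Here $\sigma_{a,1}\geq\dots\geq\sigma_{a,r_a}$ are the logarithmic singular
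values of $\rho(a)$, and $\ell_i$ is the logarithm of the norm of a fixed
generator of $\det E_i$. We put $s_{a,j}=\sigma_{a,1}+\dots+\sigma_{a,j}$.
The split norms form a Euclidean building $(\Ndiag(E),d_2)$, and these
functions extend to its metric completion $\Nall(E)$.

The following existence theorem was proved by HKKP for spherically complete
fields \cite[Theorem~6.23]{HKKP}. Ben-Bassat extended it to complete fields,
answering their Question~6.24, and added the last assertion.

\smallskip\noindent\textbf{Ben-Bassat, \cite[Theorem~1.1]{BB}, paraphrased.}
\begin{quote}
If $K$ is complete, then
\[
 E\text{ polystable}\ \Longrightarrow\ E\text{ has a harmonic norm}
 \ \Longrightarrow\ E\text{ semistable}.
\]
Any minimizer of $S_E$ in $\Nall(E)$ shares its singular values with some
split minimizer.
\end{quote}

Neither implication can be reversed \cite[Examples~6.21 and~6.22]{HKKP}, so
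these results leave open which representations have a harmonic norm. We
settle this over every valued field. Call $E$ \emph{$\theta$-tight} if it is
$\theta$-semistable and
\begin{equation}\label{eq:tight}
 \rk\rho_E(a)=\rk\rho_{E^{\mathrm{ps}}}(a)\qquad\text{for every arrow }a.
\end{equation}
This condition involves neither the absolute value nor the ramps.

\begin{theorem}\label{thm:main}
Let $E$ be a representation of a finite quiver $Q$ over any valued field $K$,
let $\theta\in\R^{Q_0}$, and let $f=(f_a)$ be weak ramps. The following are
equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ has a split harmonic norm for $(\theta,f)$.
\item For some, equivalently every, valued extension $L/K$, the potential has
a minimizer on $\Nall(E_L)$.
\item $E$ is $\theta$-tight.
\end{enumerate}
Suppose that they hold. Let $\Min(E)\subseteq\Nall(E)$ be the set of
minimizers and $\pi:\Nall(E)\to\Min(E)$ the nearest-point projection.
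\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions $s_{a,j}$ and $\tau$ take the same values $s^*_{a,j}$ and
$\tau^*$ at all minimizers over all valued extensions. The singular values of
an arrow at a minimizer are the union, with multiplicities, of its harmonic
singular values on the Jordan--H\"older factors.
\item The map $\pi$ commutes with scalar extension and sends split norms to
split norms. In particular, the harmonic norms are dense in $\Min(E)$.
\item There is a constant $C$, depending only on $Q$, $\theta$, and $(d_i)$,
such that every $h\in\Nall(E)$ satisfies
\[
 d_2(h,\pi(h))\leq C\max\bigl(\{0,\ \tau(h)-\tau^*\}\cup
 \{s_{a,j}(h)-s^*_{a,j}\}_{a,j}\bigr).
\]
Moreover, $d_2(h,\pi(h))\to0$ as $S_E(h)\to\min S_E$.
\end{enumerate}
\end{theorem}

Among the properties that HKKP ask of a categorical K\"ahler metric is a flow
that converges to a harmonic metric whenever one exists
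\cite[Section~1.3]{HKKP}. Part~(iii) gives such a result for the gradient
flow of $S_E$ in $\Nall(E)$: it converges if and only if $E$ is tight, and
for the ramps $f_a(\sigma)=e^\sigma$ it converges exponentially
(Corollary~\ref{cor:flow}).

Theorem~\ref{thm:main} rests on a statement about all norms, in which $\theta$
and $f$ play no role. Put
\[
 \Phi(h)=\bigl((s_{a,j}(h))_{a,j},\,(\ell_i(h))_i\bigr).
\]
Write $z\preceq z'$ if $z$ and $z'$ have the same $\ell$-coordinates and each
$s$-coordinate of $z$ is at most that of $z'$. The \emph{profile polyhedron}
of $E$ is
\[
 P(E)=\{z\mid \Phi(k)\preceq z\text{ for some }k\in\Ndiag(E)\}.
\]

\begin{theorem}\label{thm:descent}
Let $E$ be any representation of $Q$ over a valued field $K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every valued extension $L/K$ and every $h\in\Nall(E_L)$, there is a
split norm $k$ on $E$ with $\Phi(k)\preceq\Phi(h)$. In particular,
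$P(E_L)=P(E)$.
\item $P(E)$ is a closed convex polyhedron. Its defining inequalities can be
chosen with normals in a finite set of integer vectors depending only on $Q$,
$(d_i)$, and $(r_a)$.
\end{enumerate}
\end{theorem}

Ben-Bassat's split-attainment theorem corresponds to the case of~(i) in which
$L=K$ is complete and $h$ is a minimizer. Two other precedents are Struyve's
fixed-point theorem for finitely generated groups acting on incomplete
buildings \cite{Struyve}, and the theorem of Kapovich, Leeb, and Millson that
the side lengths of polygons in a thick building depend only on its finite
Weyl group \cite{KLM}. Minimization on buildings for other group actions is
studied by Stern--Wewers \cite{SW} and Gotou--Okuyama \cite{GO}. In that
generality the minimum can drop under a wildly ramified extension, so the
analogue of~(i) is false; see Subsection~\ref{subsec:forms}.

The proof has three parts. Section~\ref{sec:descent} descends split norms. If
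$[L:K]=m$, then $E_L$ is isomorphic to $E^{\oplus m}$ over $K$. We put a split
$K$-norm on it which repeats each singular value of $h$ exactly $m$ times,
pass to $m$ subquotients isomorphic to $E$, and average. Tropicalization
reduces arbitrary extensions to finite ones. Section~\ref{sec:slopes} may then
work over a spherically complete field. There Ekeland's principle applies to
piecewise affine functions with finitely many slopes, and yields closedness of
$P(E)$ and the error bound. In Section~\ref{sec:existence}, minimizing $S_E$
becomes a finite-dimensional convex problem, and tightness excludes its
directions of escape. Section~\ref{sec:examples} gives examples.

From \cite{HKKP,BB} we take the linear algebra of split norms and the
identification of harmonic norms with split minimizers. We do not use their
existence theorems, Moret-Bailly's closed-image theorem, or semistable
reduction.

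\section{Norms, singular profiles, and flags}\label{sec:prelim}

\subsection{Split norms over a valued field}

Fix bases, so that $E_i=K^{d_i}$, and use their wedge products to define the
$\ell_i$. Put $N=\sum_id_i$ and $\G=\prod_i\operatorname{GL}_{d_i}$. A basis
$(e_p)$ is \emph{orthogonal} for a norm $h$ if
$h(\sum x_pe_p)=\max_p|x_p|h(e_p)$, and $h$ is \emph{split} if it has such a
basis. For $g\in\G(K)$ and $w\in\R^N$, let $h_{g,w}$ be the norm on $E$ for
which the columns of $g_i$ are orthogonal, the $p$th having norm
$e^{w_{i,p}}$. We call the $w_{i,p}$ \emph{weights}. For fixed $g$, these
norms form an \emph{apartment}. We use the following standard facts.

\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N1} Any two split norms share an apartment. The Euclidean metrics
on the apartments define a metric $d_2$ on $\Ndiag(E)$, whose completion
$\Nall(E)$ is CAT(0). For complete $K$, this completion is the space of all
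norms \cite[Proposition~1.14, Theorem~3.1, Corollary~3.3]{BE}.
\item\label{N2} A flag in a split normed space has an adapted orthogonal
basis. Hence subspace and quotient norms are split \cite[Lemma~2.5]{BB}.
\item\label{N3} For a map $T$ of rank $r$ between split normed spaces, there
are orthogonal bases $(e_j)$ and $(e'_j)$ with $Te_j=c_je'_j\neq0$ for
$j\leq r$ and $Te_j=0$ for $j>r$. The \emph{singular values} of $T$ are the
numbers $\ln(\|Te_j\|/\|e_j\|)$ for $j\leq r$ \cite[Lemma~2.11]{BB}.
\item\label{N4} Every valued field has a spherically complete valued
extension \cite{Poonen}. Over such a field, $\Ndiag(E)=\Nall(E)$
\cite[Proposition~6.9]{HKKP}.
\end{enumerate}

Facts~\ref{N2} and~\ref{N3} are proved by Gaussian elimination, which does
not use completeness. For~\ref{N1}, note that an orthogonal basis stays
orthogonal, with the same weights, when each $e_p$ is replaced by a vector
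$e'_p$ with $h(e'_p-e_p)<h(e_p)$. Orthogonal bases over the completion
$\widehat K$, including common ones, can therefore be taken $K$-rational.
Thus
\begin{equation}\label{eq:completion}
 \Ndiag(E)=\Ndiag(E_{\widehat K}).
\end{equation}
For any valued extension $L/K$, reading $h_{g,w}$ over $L$ and passing to
completions gives an isometric embedding $\Nall(E)\to\Nall(E_L)$, written
$h\mapsto h_L$.

Let $K^\circ$ be the valuation ring. Applying~\ref{N1} to $h$ and the standard
norm $h_{1,0}$, and rescaling the basis vectors, shows that
\begin{equation}\label{eq:integral}
 \text{every split norm is of the form }h_{g,w}\text{ with }g\in\G(K^\circ).
\end{equation}

For $1\leq j\leq r_a$, let $\mathscr M_{a,j}$ be the set of triples
$\alpha=(a,I,J)$, where $I$ is a set of $j$ rows and $J$ a set of $j$ columns
of $\rho(a)$. Let $\Delta_\alpha(g)$ be the corresponding minor of
$g_{t(a)}^{-1}\rho(a)g_{s(a)}$, so that $\Delta_\alpha\in K[\G]$. Put
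$\chi_\alpha(w)=\sum_{p\in I}w_{t(a),p}-\sum_{p\in J}w_{s(a),p}$. Since
$s_{a,j}$ is the logarithm of the operator norm of $\bigwedge^j\rho(a)$
\cite[Lemmas~3.1 and~3.2]{BB}, we have
\begin{equation}\label{eq:minors}
 s_{a,j}(h_{g,w})=\max_{\alpha\in\mathscr M_{a,j}}
 \bigl(\ln|\Delta_\alpha(g)|+\chi_\alpha(w)\bigr),\qquad
 \ell_i(h_{g,w})=\sum_pw_{i,p}-\ln|\det g_i|.
\end{equation}
So $\Phi$ is unchanged by scalar extension. It is Lipschitz, and therefore
extends to $\Nall(E)$. On each apartment the $s_{a,j}$ are convex and the
$\ell_i$ are affine. By~\ref{N1}, it follows that \emph{$P(E)$ is convex}.

\subsection{Weak ramps and harmonicity}

A \emph{weak ramp} is a continuous function $f:[-\infty,\infty)\to\R$ which is
$C^1$ on $\R$ and whose derivative is an increasing bijection
$\R\to(0,\infty)$ \cite[Definition~6.17]{HKKP}. It is increasing, strictly
convex, and bounded below, and $f(x)/x\to\infty$ as $x\to\infty$.

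We recall the definition of harmonicity \cite[Definition~6.20]{HKKP}. A split
norm $h$ gives graded spaces
$\gr E_i=\bigoplus_\beta\{h_i\leq e^\beta\}/\{h_i<e^\beta\}$ over the residue
field, where $\beta$ runs through representatives of $\R/\ln|K^\times|$. Take
bases as in~\ref{N3} for $\rho(a)$. Filter $\gr E_{s(a)}$ increasingly by
placing the class of $e_j$ at level $\sigma_{a,j}$, and filter $\gr E_{t(a)}$
decreasingly by placing the class of $e'_j$ at that level. In both cases the
vectors with $j>r_a$ have level $-\infty$. The norm $h$ is \emph{harmonic} if
every family of graded subspaces $W_i\subseteq\gr E_i$, with the induced
filtrations, satisfies
\[
 \sum_i\theta_i\dim W_i+\sum_a\sum_{\lambda\in\R}f'_a(\lambda)
 \bigl(\dim\gr^{a,-}_\lambda W_{s(a)}-\dim\gr^{a,+}_\lambda W_{t(a)}\bigr)
 \geq0,
\]
with equality for the full family. Here $\gr^{a,-}$ and $\gr^{a,+}$ refer to
the source and target filtrations. We use the definition only through the
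next result.

\begin{proposition}[HKKP, Ben-Bassat]\label{prop:variational}
The potential $S_E$ is continuous and geodesically convex on $\Nall(E)$. A
split norm is harmonic if and only if it minimizes $S_E$.
\end{proposition}
\begin{proof}
For complete $K$, see \cite[Lemmas~3.1 and~3.2, Corollary~4.2(i)]{BB}, which
extend \cite[Lemmas~6.27 and~6.28]{HKKP}. Passing from $K$ to $\widehat K$
changes neither the graded spaces nor their filtrations. By
\eqref{eq:completion}, it does not change $\Nall(E)$ or $S_E$ either.
\end{proof}

We need the classical majorization inequality with its equality case.

\begin{lemma}\label{lem:abel}
Let $x,y\in\R^r$ have partial sums $X_j\leq Y_j$ for $1\leq j\leq r$, and
suppose that $x_1\geq\dots\geq x_r$. Let $f$ be $C^1$ and strictly convex. If
$f'>0$ or $X_r=Y_r$, then $\sum f(x_j)\leq\sum f(y_j)$, with equality only
if $x=y$.
\end{lemma}
\begin{proof}
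The difference $\sum f(y_j)-\sum f(x_j)$ is at least
\[
 \sum_jf'(x_j)(y_j-x_j)
 =\sum_{j<r}\bigl(f'(x_j)-f'(x_{j+1})\bigr)(Y_j-X_j)+f'(x_r)(Y_r-X_r)\geq0,
\]
and it is strictly larger unless $x=y$.
\end{proof}

Put $\Phi_\theta(h)=((s_{a,j}(h))_{a,j},\tau(h))$. For a vector $z=(x,\xi)$ of
the same shape, define
\[
 F(z)=\sum_{a,j}f_a(x_{a,j}-x_{a,j-1})+\xi,\qquad x_{a,0}=0.
\]
Then $S_E=F\circ\Phi_\theta$. With $\leq$ denoting the coordinatewise order,
Lemma~\ref{lem:abel} gives
\begin{equation}\label{eq:monotone}
 \Phi_\theta(h)\leq z\ \Longrightarrow\ S_E(h)\leq F(z),
 \quad\text{with equality only if }\Phi_\theta(h)=z.
\end{equation}

\subsection{Flags of subrepresentations}

For a subrepresentation $U\subseteq E$ and an arrow $a$, put
\[
 \delta_a(U)=r_a-\rk\rho_U(a)-\rk\rho_{E/U}(a)
 =\dim\bigl(U_{t(a)}\cap\rho(a)E_{s(a)}\bigr)-\dim\rho(a)U_{s(a)}\geq0.
\]

\begin{lemma}\label{lem:tight}
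A semistable representation is tight if and only if $\delta_a(U)=0$ for every
arrow $a$ and every subrepresentation $U$ of degree zero.
\end{lemma}
\begin{proof}
If $\theta(U)=0$, then $U$ and $E/U$ are semistable and
$E^{\mathrm{ps}}\simeq U^{\mathrm{ps}}\oplus(E/U)^{\mathrm{ps}}$. Rank is
superadditive in extensions, so \eqref{eq:tight} forces $\delta_a(U)=0$.
Conversely, suppose that $\delta_a$ vanishes on each member of a
Jordan--H\"older filtration $(U^\mu)$. Then
$U^{\mu-1}_{t(a)}\cap\rho(a)U^\mu_{s(a)}=\rho(a)U^{\mu-1}_{s(a)}$. The rank of
$a$ on $U^\mu/U^{\mu-1}$ is thus its rank on $U^\mu$ minus its rank on
$U^{\mu-1}$. Summing over $\mu$ gives \eqref{eq:tight}.
\end{proof}

Let $0=U^0\subseteq\dots\subseteq U^n=E$ be subrepresentations with quotients
$E^\mu=U^\mu/U^{\mu-1}$, and let $r'_a$ be the rank of $a$ on
$\bigoplus_\mu E^\mu$. A split norm $h$ on $E$ induces split norms $h^\mu$ on
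the $E^\mu$. Let $h'$ be their orthogonal sum. Its singular values are the
union of those of the $h^\mu$. If the generators of the $\det E^\mu_i$
multiply to that of $\det E_i$, then~\ref{N2} gives
\begin{equation}\label{eq:detsum}
 \ell_i(h)=\sum_\mu\ell_i(h^\mu).
\end{equation}
Choose adapted orthogonal bases. Say that a basis vector has \emph{step} $\mu$
if it lies in $U^\mu$ but not in $U^{\mu-1}$. For $u\geq0$, define $h(u)$ by
adding $u\mu$ to the weight of each basis vector of step $\mu$. The next lemma
refines the block estimates in \cite[Lemma~3.9 and Theorem~3.10]{BB}.

\begin{lemma}\label{lem:flag}
If $j\leq r'_a$, then $s_{a,j}(h(u))$ is nonincreasing in $u$ and equals
$s_{a,j}(h')$ for all large $u$. If $r'_a<j\leq r_a$, then
$s_{a,j}(h(u))\leq s_{a,j}(h)-u$.
\end{lemma}
\begin{proof}
For a minor $\alpha$, let $n(\alpha)$ be the sum of the steps of its columns
minus the sum of the steps of its rows. Its term in \eqref{eq:minors}
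decreases by $u\,n(\alpha)$. The row of a nonzero matrix entry has step at
most that of its column. By the Leibniz expansion, the minor vanishes if
$n(\alpha)<0$. If $n(\alpha)=0$, it equals the corresponding minor of the
block diagonal part. All minors of the block diagonal part with
$n(\alpha)\neq0$ vanish. The terms of \eqref{eq:minors} that are constant in
$u$ are therefore exactly those which compute $s_{a,j}(h')$, and one of them
is finite if and only if $j\leq r'_a$. Every other finite term decreases at
rate at least one.
\end{proof}

\section{Restriction of scalars and descent}\label{sec:descent}

This section proves that $P(E_L)=P(E)$ for every valued extension $L/K$.

\subsection{Finite extensions}

The absolute value of a finite extension $L$ need not be split as a norm over
$K$. We replace it by a split norm on which finitely many prescribed scalars
act correctly. The construction is that of Rota and Strang \cite{RS},
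truncated by the Cayley--Hamilton theorem.

\begin{lemma}\label{lem:nu}
Let $K$ be complete, let $[L:K]=m<\infty$, and let $\Sigma\subseteq L^\times$
be finite. There is a split $K$-norm $\nu$ on $L$ such that
$\nu(cx)=|c|\nu(x)$ for all $c\in\Sigma$ and $x\in L$.
\end{lemma}
\begin{proof}
Enlarge $\Sigma=\{c_1,\dots,c_n\}$ so that it is closed under inversion.
Choose any split $K$-norm $\nu_0$ on $L$, and put
\[
 \nu(x)=\max_{\beta\in\{0,\dots,m-1\}^n}\frac{\nu_0(c^\beta x)}{|c^\beta|},
 \qquad c^\beta=c_1^{\beta_1}\cdots c_n^{\beta_n}.
\]
This is the restriction of a split norm along the $K$-linear injection
$x\mapsto(c^\beta x)_\beta$, so it is split by~\ref{N2}.

Since $K$ is complete, all conjugates of $c_l$ have absolute value $|c_l|$.
Its characteristic polynomial gives $c_l^m=\sum_{q=1}^m\gamma_qc_l^{m-q}$ with
$\gamma_q\in K$ and $|\gamma_q|\leq|c_l|^q$. Hence
$\nu_0(c^\beta c_lx)\leq|c^\beta||c_l|\nu(x)$ for every $\beta$. This follows
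from the definition if $\beta_l<m-1$, and from the relation if $\beta_l=m-1$.
Thus $\nu(c_lx)\leq|c_l|\nu(x)$. The same bound for $c_l^{-1}$ gives equality.
\end{proof}

\begin{proposition}\label{prop:finite}
If $K$ is complete, $L/K$ is finite, and $h\in\Ndiag(E_L)$, then
$\Phi(h)\in P(E)$.
\end{proposition}
\begin{proof}
Write $h=h_{g,w}$ and $m=[L:K]$. For each arrow, choose source and target
bases as in~\ref{N3}. Together with the columns of the $g_i$, these give
finitely many $h$-orthogonal bases, which we call the \emph{chosen bases}. Let
$\Sigma$ contain all the scalars $c_j$ from~\ref{N3}, and all nonzero entries
of the transition matrices between chosen bases at the same vertex. Take $\nu$
from Lemma~\ref{lem:nu}, with orthogonal basis $b_1,\dots,b_m$. Multiply $\nu$
by a positive constant so that $\prod_\mu\nu(b_\mu)=1$.

Let $M$ be $E_L$ viewed as a representation over $K$. For a chosen basis
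$(e_p)$ at the vertex $i$, define a $K$-norm on $M_i$ by
\[
 H_i\Bigl(\sum_px_pe_p\Bigr)=\max_p\nu(x_p)h_i(e_p),\qquad x_p\in L.
\]
It is split, with orthogonal basis $(b_\mu e_p)_{\mu,p}$. It does not depend
on which chosen basis is used. Indeed, if $(e'_q)$ is another one and
$e_p=\sum_qc_{qp}e'_q$, then $|c_{qp}|h_i(e'_q)\leq h_i(e_p)$. Therefore
\[
 \nu\Bigl(\sum_pc_{qp}x_p\Bigr)h_i(e'_q)
 \leq\max_p|c_{qp}|\nu(x_p)h_i(e'_q)\leq\max_p\nu(x_p)h_i(e_p).
\]
This gives one inequality between the two norms, and symmetry gives the other.

Now use the bases chosen for an arrow $a$. For $j\leq r_a$, the map $\rho(a)$
sends $b_\mu e_j$ to $c_jb_\mu e'_j$. As $c_j\in\Sigma$, the basis
$(c_jb_\mu)_\mu$ is $\nu$-orthogonal, with norms $|c_j|\nu(b_\mu)$. So the
singular values for $H$ are those for $h$, each repeated $m$ times, and
\begin{equation}\label{eq:repeat}
 s_{a,mj}(H)=m\,s_{a,j}(h).
\end{equation}
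Define $\ell_i(H)$ using the $K$-basis $(b_\mu\epsilon_p)$ of $M_i$, where
$(\epsilon_p)$ is the standard basis of $E_i$. The $K$-linear map $g_i$ carries
it to an $H_i$-orthogonal basis whose weights sum to $m\sum_pw_{i,p}$. The
determinant of this map is $N_{L/K}(\det g_i)$, which has absolute value
$|\det g_i|^m$. By \eqref{eq:minors},
\begin{equation}\label{eq:repeatdet}
 \ell_i(H)=m\,\ell_i(h).
\end{equation}

The subrepresentations $b_1E+\dots+b_\mu E$ form a flag in $M$. Multiplication
by $b_\mu$ identifies $E$ with its $\mu$th quotient. Let
$k^\mu\in\Ndiag(E)$ be the norm induced by $H$ on that quotient, and let $H'$
be the orthogonal sum of the $k^\mu$. Lemma~\ref{lem:flag} and
\eqref{eq:detsum} give
\[
 \sum_\mu s_{a,j}(k^\mu)\leq s_{a,mj}(H')\leq s_{a,mj}(H),\qquad
 \sum_\mu\ell_i(k^\mu)=\ell_i(H).
\]
With \eqref{eq:repeat} and \eqref{eq:repeatdet}, this says that
$\frac1m\sum_\mu\Phi(k^\mu)\preceq\Phi(h)$. Convexity of $P(E)$ finishes the
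proof.
\end{proof}

\subsection{Comparison with the trivial absolute value}

The next lemma handles descent to trivially valued fields. In
Section~\ref{sec:existence} it also takes the place of the separation estimate
of \cite[Lemma~3.4]{BB}. Let $\overline K$ be an algebraic closure of $K$.

\begin{lemma}\label{lem:trivial}
There is a constant $B\geq0$, equal to zero if $K$ is trivially valued, with
the following property. For every valued extension $L/K$ and every
$h\in\Ndiag(E_L)$, there is a split norm $h^0$ on $E_{\overline K}$, for the
\emph{trivial} absolute value on $\overline K$, such that
\[
 \ell_i(h^0)=\ell_i(h),\qquad s_{a,j}(h^0)\leq s_{a,j}(h)+B
 \qquad\text{for all }i,a,j.
\]
\end{lemma}
\begin{proof}
Consider the finitely many sets $Z$ of indices for which the $\Delta_\alpha$,
$\alpha\in Z$, have no common zero in $\G(\overline K)$. For each one, the
Nullstellensatz gives an identity
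$1=\sum_{\alpha\in Z}c_{Z,\alpha}\Delta_\alpha$ in $K[\G]$. Write the
$c_{Z,\alpha}$ as polynomials in the matrix entries and the inverse
determinants. Choose the least $B\geq0$ such that all their coefficients have
absolute value at most $e^B$.

By \eqref{eq:integral}, $h=h_{g,w}$ with $g\in\G(L^\circ)$, so all
$|c_{Z,\alpha}(g)|\leq e^B$. Evaluating the identities at $g$ shows that
$\{\alpha\mid|\Delta_\alpha(g)|<e^{-B}\}$ is not one of the sets $Z$. These
minors therefore have a common zero $g'\in\G(\overline K)$. Take
$h^0=h_{g',w}$ and apply \eqref{eq:minors}.
\end{proof}

\subsection{Arbitrary extensions}

We use the fundamental and structure theorems of tropical geometry
\cite[Sections~3.2 and~3.3]{MS}. For a subgroup $\Gamma\subseteq\R$, a
polyhedron is \emph{$\Gamma$-rational} if it is defined by finitely many weak
linear inequalities with integer coefficients and constant terms in $\Gamma$.

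\begin{theorem}[see \cite{MS}]\label{thm:tropical}
Let $\Omega$ be an algebraically closed, nontrivially valued field, put
$\Gamma=\ln|\Omega^\times|$, and let $X\subseteq\mathbb G_m^n$ be an
irreducible closed subvariety over $\Omega$. There is a finite union $T$ of
$\Gamma$-rational polyhedra which contains
$(\ln|x_1|,\dots,\ln|x_n|)$ for every point $x$ of $X$ over every valued
extension of $\Omega$, and such that each point of $T\cap\Gamma^n$ arises in
this way from some $x\in X(\Omega)$.
\end{theorem}

\begin{proposition}\label{prop:general}
For every valued extension $L/K$, we have $P(E_L)=P(E)$.
\end{proposition}
\begin{proof}
Scalar extension gives $P(E)\subseteq P(E_L)$. For the converse, let
$h=h_{g,w}$ be split over $L$. We may enlarge $L$ to an algebraic closure of
its completion. By \eqref{eq:completion}, we may then assume that $K$ is
complete, with $\overline K\subseteq L$. A split norm over $\overline K$ comes
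from a finite extension of $K$, so $P(E_{\overline K})=P(E)$ by
Proposition~\ref{prop:finite}. If $K$ is trivially valued,
Lemma~\ref{lem:trivial} now gives $\Phi(h)\in P(E)$.

Otherwise $\Gamma=\ln|\overline K^\times|$ is nonzero and divisible. Let
$x_1,\dots,x_n\in L^\times$ list the nonzero elements among the entries of the
$g_i$, their determinants, and the minors $\Delta_\alpha(g)$. Put
\[
 A=\overline K[x_1^{\pm1},\dots,x_n^{\pm1}]\subseteq L,\qquad
 X=\operatorname{Spec}A\subseteq\mathbb G_m^n,\qquad v=(\ln|x_l|)_l.
\]
A point of $X$ over a valued extension of $\overline K$ is a
$\overline K$-algebra homomorphism $\psi$ from $A$ to that field. The matrices
$\psi(g_i)$ are invertible, and
$\Delta_\alpha(\psi(g))=\psi(\Delta_\alpha(g))$ vanishes exactly when
$\Delta_\alpha(g)$ does. By \eqref{eq:minors}, there is a single map $\phi$ on
$\R^n\times\R^N$, each coordinate of which is a maximum of finitely many
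integer linear forms, such that
\[
 \Phi(h_{\psi(g),w'})=\phi\bigl((\ln|\psi(x_l)|)_l,\,w'\bigr)
 \qquad\text{for all }\psi\text{ and }w'.
\]
In particular, $\Phi(h)=\phi(v,w)$.

Take $T$ from Theorem~\ref{thm:tropical}, and a $\Gamma$-rational polyhedron
$T_0\subseteq T$ containing $v$. In each coordinate of $\phi$, select a form
attaining the maximum at $(v,w)$. Let $\Pi$ be the set of points of
$T_0\times\R^N$ at which all selected forms attain their maxima, intersected
with a $\Gamma$-rational box containing $(v,w)$. Then $\Pi$ is a
$\Gamma$-rational polytope containing $(v,w)$, and $\phi$ is linear on it. Its
vertices lie in $\Gamma^{n+N}$, because $\Gamma$ is divisible. By
Theorem~\ref{thm:tropical}, $\phi$ maps each vertex into
$P(E_{\overline K})=P(E)$. Hence $\Phi(h)$ is a convex combination of points
of $P(E)$.
\end{proof}

\section{Finitely many slopes and the profile polyhedron}\label{sec:slopes}

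\subsection{An error bound on the building}

The next lemma is a building version of Hoffman's bound for linear
inequalities \cite{Hoffman}. Deriving error bounds from Ekeland's principle is
a standard method \cite{AC}. That the linear parts in formulas such as
\eqref{eq:minors} lie in a finite set independent of the apartment is also
used in \cite{Hirai,SW}.

\begin{lemma}\label{lem:hoffman}
For each finite set $\mathscr X$ of linear forms on $\R^N$, there is a
constant $C$ with the following property. Let $K$ be spherically complete, and
let $\Psi:\Nall(E)\to\R$ be bounded below. Suppose that, for every $g$, the
function $w\mapsto\Psi(h_{g,w})$ is a maximum of finitely many affine
functions with linear parts in $\mathscr X$. Then, for every $h$, there is a
minimizer $k$ of $\Psi$ with
\[
 d_2(h,k)\leq C\bigl(\Psi(h)-\inf\Psi\bigr).
\]
\end{lemma}
\begin{proof}
Identify linear forms with vectors. Choose $\eta>0$ smaller than each nonzero
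number $\operatorname{dist}(0,\operatorname{conv}\mathscr X')$, for
$\varnothing\neq\mathscr X'\subseteq\mathscr X$, and put $C=1/\eta$. By
\ref{N1} and~\ref{N4}, $\Psi$ is a Lipschitz function on a complete metric
space, all of whose points are split norms. Ekeland's variational principle
\cite{Ekeland} gives a point $k$ satisfying the stated distance bound and
\begin{equation}\label{eq:ekeland}
 \Psi(k')\geq\Psi(k)-\eta\,d_2(k,k')\qquad\text{for all }k'.
\end{equation}

Fix an apartment through $k$. Let $\mathscr X'$ consist of the linear parts of
the affine functions attaining the maximum at $k$, and let $\zeta$ be the
shortest vector in $\operatorname{conv}\mathscr X'$. Then
$\langle\chi,\zeta\rangle\geq\|\zeta\|^2$ for all $\chi\in\mathscr X'$. If
$\zeta\neq0$, the derivative of $\Psi$ at $k$ in the direction
$-\zeta/\|\zeta\|$ is at most $-\|\zeta\|<-\eta$, contradicting
\eqref{eq:ekeland}. So $\zeta=0$, and $k$ minimizes $\Psi$ on the apartment.
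The apartments through $k$ cover $\Nall(E)$.
\end{proof}

\subsection{Closedness and polyhedrality}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We first prove~(ii). By Proposition~\ref{prop:general} and~\ref{N4}, we may
assume that $K$ is spherically complete. If $z$ lies in the closure of $P(E)$,
then
\[
 \Psi_z(h)=\max\bigl(\{0\}\cup\{s_{a,j}(h)-z_{a,j}\}_{a,j}
 \cup\{\pm(\ell_i(h)-z_i)\}_i\bigr)
\]
has infimum zero. By Lemma~\ref{lem:hoffman} it vanishes somewhere, so
$z\in P(E)$. Thus $P(E)$ is closed.

The remaining argument is modeled on finiteness proofs for moment polytopes;
compare \cite{Hirai}. Let $Y$ be the cone of vectors $y=((y_{a,j}),(y_i))$
with all $y_{a,j}\geq0$. For a split norm $h$, let $Y(h)$ be the set of
$y\in Y$ for which $h$ minimizes $\langle y,\Phi\rangle$. Given a presentation
$h=h_{g,w}$, let $A_{a,j}\subseteq\mathscr M_{a,j}$ index the maximal terms in
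\eqref{eq:minors}. By convexity, $h$ is a minimizer on this apartment if and
only if
\[
 \sum_{a,j}y_{a,j}\max_{\alpha\in A_{a,j}}\chi_\alpha(v)
 +\sum_{i,p}y_iv_{i,p}\geq0\qquad\text{for all }v\in\R^N.
\]
The hyperplanes $\chi_\alpha=\chi_\beta$ divide $\R^N$ into finitely many
rational cones, on each of which the left side is linear in $v$. It therefore
suffices to test a fixed finite set of integer vectors $v$. Letting the
presentation vary, we see that $Y(h)$ is cut out of $Y$ by part of a fixed
finite list of integer linear inequalities. Hence there is a finite set
$\mathscr Y$ of integer vectors, depending only on $Q$, $(d_i)$, and $(r_a)$,
which contains generators of every cone $Y(h)$.

For $y\in\mathscr Y$, put $c_y=\inf_{P(E)}\langle y,\cdot\rangle$, allowing
$-\infty$. We claim that the inequalities $\langle y,z\rangle\geq c_y$ define
$P(E)$. Let $z\notin P(E)$, let $z'$ be the nearest point of $P(E)$, and put
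$y=z'-z$. The form $\langle y,\cdot\rangle$ attains its minimum on $P(E)$ at
$z'$, so $y\in Y$. Choose a split $h$ with $\Phi(h)\preceq z'$. Then
$y\in Y(h)$ and $\langle y,\Phi(h)-z\rangle=\|y\|^2>0$. Some generator
$y'\in\mathscr Y\cap Y(h)$ must therefore satisfy
$\langle y',z\rangle<\langle y',\Phi(h)\rangle=c_{y'}$. This proves~(ii).

For~(i), Proposition~\ref{prop:general} shows that $\Phi$ maps $\Ndiag(E_L)$
into $P(E)$. Since $\Phi$ is continuous and $P(E)$ is closed, it maps
$\Nall(E_L)$ into $P(E)$ as well.
\end{proof}

Applying the theorem to a larger quiver lets us control the position of the
descended norm.

\begin{corollary}\label{cor:position}
Let $q\in\Ndiag(E)$ and $h\in\Nall(E_L)$. There is $k\in\Ndiag(E)$ with
$\Phi(k)\preceq\Phi(h)$ and $d_2(q,k)\leq d_2(q_L,h)$.
\end{corollary}
\begin{proof}
Add a vertex $\infty$ carrying $K$. For each $i$, add a vertex $i'$ carrying
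$E_i$ and an identity arrow $i'\to i$. Choose a $q_i$-orthogonal basis
$(e_p)$, and add one arrow $\infty\to i'$ with map $1\mapsto e_p$ for each
$p$. Extend $h$ by the absolute value at $\infty$ and by $(q_i)_L$ at $i'$.
Theorem~\ref{thm:descent}(i) gives a split norm $k$ on the enlarged
representation.

Equality of the determinants at $\infty$ gives $k_\infty=|\cdot|$. The arrows
from $\infty$ then give $k_{i'}(e_p)\leq q_i(e_p)$, so $k_{i'}\leq q_i$. These
two norms have the same determinant and share an apartment, so they are equal.
The singular values of the arrow $i'\to i$ thus have square sum
$d_2(q_i,k_i)^2$ for $k$, and $d_2((q_i)_L,h_i)^2$ for $h$. In both cases
their sum is $\ell_i(h)-\ell_i(q)$. (For nonsplit $h$, these identities hold
by continuity.) Apply Lemma~\ref{lem:abel} with $f(x)=x^2$, sum over $i$, and
restrict $k$ to the original vertices.
\end{proof}

\section{Existence of harmonic norms and the minimum locus}
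\label{sec:existence}

\subsection{The existence criterion}

Put
\[
 P_\theta(E)=\{z\mid\Phi_\theta(k)\leq z\text{ for some }k\in\Ndiag(E)\}.
\]
This set is the sum of a linear image of $P(E)$ and a ray. By
Theorem~\ref{thm:descent}, it is a closed convex polyhedron containing
$\Phi_\theta(\Nall(E_L))$ for every $L$.

\begin{proposition}\label{prop:compact}
If $E$ is $\theta$-tight, the sublevel sets of $F$ on $P_\theta(E)$ are
compact.
\end{proposition}
\begin{proof}
They are closed. Suppose that $z^n=(x^n,\xi^n)\in P_\theta(E)$ satisfy
$\|z^n\|\to\infty$, with $F(z^n)$ bounded above. After passing to a
subsequence, $z^n/\|z^n\|$ tends to a vector $z=(x,\xi)\neq0$. The ramps are
bounded below, so $\xi^n$ is bounded above and each
$f_a(x^n_{a,j}-x^n_{a,j-1})$ is $O(\|z^n\|)$. Thus $\xi\leq0$, and superlinear
growth of $f_a$ gives $x_{a,j}\leq x_{a,j-1}$. Hence $z\leq0$.

Let $E^0$ denote $E$ over the field $K$ with its trivial absolute value. The
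polyhedron $P_\theta(E^0)$ is a closed cone, since \eqref{eq:minors} is then
positively homogeneous in $w$. Lemma~\ref{lem:trivial}, followed by
Proposition~\ref{prop:general} for $E^0$, shows that a translate of
$P_\theta(E)$ lies in this cone. Therefore $z\in P_\theta(E^0)$. So there is a
split norm $k$ on $E^0$ with
\begin{equation}\label{eq:escape}
 \Phi_\theta(k)\leq z\leq0.
\end{equation}

The balls $U^\lambda_i=\{k_i\leq e^\lambda\}$ are subspaces. Since
$s_{a,1}(k)\leq0$ for every nonzero arrow, they form subrepresentations
$U^\lambda$. Let $\lambda_1<\dots<\lambda_m$ be the distinct weights of $k$.
As $\theta(E)=0$, summation by parts gives
\[
 \tau(k)=\sum_{\mu<m}(\lambda_{\mu+1}-\lambda_\mu)\,\theta(U^{\lambda_\mu}).
\]
Semistability and $\tau(k)\leq0$ force $\tau(k)=0$ and $\theta(U^\lambda)=0$
for all $\lambda$. By Lemma~\ref{lem:tight},
\[
 U^\lambda_{t(a)}\cap\rho(a)E_{s(a)}=\rho(a)U^\lambda_{s(a)}.
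\]
In other words, each vector in the image of $\rho(a)$ has a preimage of no
larger norm. In the bases of~\ref{N3}, the vector $e_j$ has the least norm
among the preimages of $\rho(a)e_j$, for $j\leq r_a$. So all
$\sigma_{a,j}(k)\geq0$, and $\Phi_\theta(k)\geq0$. Now \eqref{eq:escape} gives
$z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:descent}(i) and \eqref{eq:monotone}, for each
$h\in\Nall(E_L)$ there is a split norm $k$ on $E$ with
$S_E(k)\leq S_{E_L}(h)$. A minimizer over some $L$ therefore yields a split
minimizer over $K$, and a split minimizer over $K$ remains a minimizer over
every $L$. With Proposition~\ref{prop:variational}, this proves that (a) is
equivalent to both forms of~(b).

Assume~(c). By Proposition~\ref{prop:compact}, $F$ attains its minimum on
$P_\theta(E)$ at a point $z^*$. Choose a split $k$ with
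$\Phi_\theta(k)\leq z^*$. By \eqref{eq:monotone},
$S_E(k)\leq F(z^*)\leq S_E(h)$ for all $h$. This proves~(a).

Assume~(a), and let $k$ be a split minimizer. Since
$S_E(e^uk)=S_E(k)-u\,\theta(E)$ for all real $u$, we have $\theta(E)=0$. Let
$U$ be a subrepresentation with $\theta(U)\leq0$, and form the norms $k(u)$
for the flag $0\subseteq U\subseteq E$. Then
$\tau(k(u))=\tau(k)+u\,\theta(U)$, and Lemma~\ref{lem:flag} gives
$\Phi_\theta(k(1))\leq\Phi_\theta(k)$. Minimality and \eqref{eq:monotone}
force equality. The $\tau$-coordinate shows that $\theta(U)=0$. The coordinate
$s_{a,r_a}$ and the second assertion of Lemma~\ref{lem:flag} show that
$\delta_a(U)=0$. Thus $E$ is semistable, and it is tight by
Lemma~\ref{lem:tight}.
\end{proof}

The same degeneration computes the infimum, whether or not it is attained.

\begin{proposition}\label{prop:infimum}
Let $E$ be semistable, with Jordan--H\"older factors $E^\mu$ and determinant
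generators as in \eqref{eq:detsum}. Put $r'_a=\rk\rho_{E^{\mathrm{ps}}}(a)$.
Then
\[
 \inf S_E=\sum_\mu\min S_{E^\mu}+\sum_a(r_a-r'_a)f_a(-\infty).
\]
If $E$ is tight and $h^\mu$ are harmonic norms on the $E^\mu$, then $E$ has a
harmonic norm whose singular values are the union of those of the $h^\mu$.
\end{proposition}
\begin{proof}
The factors are stable, hence tight, so their minima exist. Let $h$ be split,
and form $h(u)$ for a Jordan--H\"older filtration. The function $\tau(h(u))$
is constant, since $\theta(E^\mu)=0$. By Lemma~\ref{lem:flag}, the first
$r'_a$ singular values of $a$ eventually equal those of $h'$, and the others
tend to $-\infty$. Using \eqref{eq:monotone} and \eqref{eq:detsum}, we obtain
\[
 S_E(h)\geq\lim_{u\to\infty}S_E(h(u))
 =\sum_\mu S_{E^\mu}(h^\mu)+\sum_a(r_a-r'_a)f_a(-\infty).
\]
Every family of split norms $(h^\mu)$ comes from some $h$, by lifting
orthogonal bases. This proves the formula. If $E$ is tight and the $h^\mu$ are
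harmonic, then $h(u)$ has the stated singular values and attains the infimum
for all large $u$.
\end{proof}

\begin{remark}
For complete $K$, the minima on the stable factors are also supplied by
\cite[Theorem~1.1]{BB}. The last proof then gives a second derivation of
(c)$\Rightarrow$(a) in that case.
\end{remark}

\subsection{The minimum locus}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)--(iii)}]
The function $F(x,\xi)$ is the sum of $\xi$ and a strictly convex function of
$x$. Two of its minimizers on the convex set $P_\theta(E)$ thus have the same
$x$, and hence the same $\xi$. So the minimizer $z^*=((s^*_{a,j}),\tau^*)$ is
unique. With \eqref{eq:monotone}, this gives, for every $L$,
\begin{equation}\label{eq:minlocus}
 \Min(E_L)=\{h\mid\Phi_\theta(h)=z^*\}=\{h\mid\Phi_\theta(h)\leq z^*\}.
\end{equation}
Part~(i) follows from this and Proposition~\ref{prop:infimum}.

The set $\Min(E_L)$ is nonempty, closed, and convex in a complete CAT(0)
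space. Nearest points therefore exist and are unique, and $\pi$ is
$1$-Lipschitz \cite[Section~2.1]{Bacak}. Let $q\in\Ndiag(E)$, and apply
Corollary~\ref{cor:position} to $h=\pi(q_L)$. The resulting norm $k_L$ is a
minimizer by \eqref{eq:minlocus}, and is at least as close to $q_L$ as $h$ is.
Hence $k_L=h$. Since $\Min(E)$ embeds in $\Min(E_L)$, we also have $k=\pi(q)$.
Thus $\pi(q)$ is split and $\pi(q)_L=\pi(q_L)$. By continuity, this identity
extends to $\Nall(E)$, and $\pi(\Ndiag(E))$ is dense in $\Min(E)$. This
proves~(ii).

By~(i) and~(ii), it suffices to prove the inequality in~(iii) over a
spherically complete extension. Let $\Psi(h)$ be the maximum on its right-hand
side. By \eqref{eq:minlocus}, $\Psi$ has minimum zero, attained exactly on
$\Min(E)$. On each apartment its linear parts are among $0$, the form
$-\sum_{i,p}\theta_iw_{i,p}$, and the $\chi_\alpha$. These lie in a finite set
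depending only on $Q$, $\theta$, and $(d_i)$, so Lemma~\ref{lem:hoffman} gives
the inequality. Finally, if $S_E(h^n)\to\min S_E$, then
$\Phi_\theta(h^n)\to z^*$ by Proposition~\ref{prop:compact} and the uniqueness
of $z^*$. Hence $\Psi(h^n)\to0$.
\end{proof}

\subsection{Convergence of the gradient flow}

A continuous convex function on a complete CAT(0) space has a gradient flow
from each initial point; see \cite{Mayer} and \cite[Section~5.1]{Bacak}. Along
a flow line $(h_t)_{t\geq0}$ of $S_E$, the potential is nonincreasing, and the
evolution variational inequality gives
\begin{equation}\label{eq:evi}
 d_2(h_{t+u},k)^2\leq d_2(h_t,k)^2-2u\bigl(S_E(h_{t+u})-S_E(k)\bigr)
\end{equation}
for all $t,u\geq0$ and $k\in\Nall(E)$. Since $\Nall(E)$ need not be locally
compact, the general theory gives only weak convergence to a minimizer.

\begin{corollary}\label{cor:flow}
A gradient flow line of $S_E$ converges in $(\Nall(E),d_2)$ if and only if $E$
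is $\theta$-tight, and its limit is then a minimizer. If moreover each $f_a$
is $C^2$ with $f_a''>0$, the convergence is exponential.
\end{corollary}
\begin{proof}
If $h_t\to h_\infty$, take $u=1$ and let $t\to\infty$ in \eqref{eq:evi}. This
gives $S_E(h_\infty)\leq S_E(k)$ for all $k$, so $E$ is tight.

Conversely, let $E$ be tight, and put $D(t)=d_2(h_t,\pi(h_t))$. Taking $t=0$
and $k\in\Min(E)$ in \eqref{eq:evi} shows that $S_E(h_u)\to\min S_E$. So
$D(t)\to0$ by Theorem~\ref{thm:main}(iii). Taking $k=\pi(h_t)$ gives
$d_2(h_t,h_{t+u})\leq2D(t)$. The flow line therefore converges, and
$d_2(h_t,h_\infty)\leq2D(t)$.

Suppose that the $f_a''$ are continuous and positive, and write
$z^*=(x^*,\tau^*)$. The set $\{z\in P_\theta(E)\mid F(z)\leq S_E(h_0)\}$ is
compact and convex, and $\langle\nabla F(z^*),z-z^*\rangle\geq0$ on it.
Taylor's formula gives constants $c_1,c_2>0$ such that, on this set,
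\[
 c_1\|x-x^*\|^2\leq F(z)-F(z^*),\qquad
 |\xi-\tau^*|\leq F(z)-F(z^*)+c_2\|x-x^*\|.
\]
Combining these with Theorem~\ref{thm:main}(iii) gives $c>0$ with
$S_E(h_t)-\min S_E\geq cD(t)^2$. Now \eqref{eq:evi}, with $k=\pi(h_t)$ and
$u=1$, yields $(1+2c)D(t+1)^2\leq D(t)^2$.
\end{proof}

\begin{remark}
If $\widehat K$ is spherically complete, the limit is split and hence
harmonic. For other fields it is a limit of harmonic norms, by
Theorem~\ref{thm:main}(ii). We do not know whether it is always split when
$h_0$ is split.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Subspace quivers}

Let $Q$ have a central vertex $0$ and one arrow $i\to0$ from each other
vertex, with map $\rho_i$. Suppose that $\theta_i<0$ for $i\neq0$. Let $E$ be
semistable and $\theta(U)=0$. Then $U_i=\rho_i^{-1}(U_0)$, since otherwise
enlarging $U_i$ would give a subrepresentation of negative degree. So
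$\rho_i(U_i)=U_0\cap\rho_i(E_i)$, and $E$ is tight. For these quivers, in
every dimension, a harmonic norm exists exactly when $E$ is semistable. The
equality of these two loci for the $D_4$ family in \cite[Corollary~6.2]{BB} is
a special case.

\subsection{Loops and the Kronecker quiver}

Take one vertex and $\theta=0$, so that every representation is semistable. If
all loops are invertible, each maps every subrepresentation onto itself. Thus
\emph{every finite tuple in $\operatorname{GL}_n(K)$ has a harmonic norm},
whether or not it is semisimple. For a single loop $T$, the rank on
$E^{\mathrm{ps}}$ is the number of nonzero eigenvalues, counted with
multiplicity. A harmonic norm therefore exists exactly when $\ker T=\ker T^2$.

Now take the Kronecker quiver $1\rightrightarrows2$ with $\theta=(-1,1)$ and
arrows $(\mathrm{id},T)$. This representation is semistable, and its
subrepresentations of degree zero are the pairs $(W,W)$ with $TW\subseteq W$.
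The criterion is again $\ker T=\ker T^2$. If $J\neq0$ is nilpotent, then
$(\mathrm{id},\mathrm{id}+J)$ has a harmonic norm and $(\mathrm{id},J)$ has
none. These two representations differ by an automorphism of the path algebra
that fixes the vertices. So existence cannot be characterized in terms of the
abelian category and its stability condition alone. Any exact criterion must
refer to the chosen arrows.

\subsection{Polystability can be lost on completion}

Choose $y\in\mathbb F_p((t))$ transcendental over $\mathbb F_p(t)$. Give
$K=\mathbb F_p(t,y^p)$ the $t$-adic absolute value, so that
$\widehat K=\mathbb F_p((t))$. Let $T$ be the companion matrix of $X^p-y^p$.
This polynomial is irreducible over $K$, so the one-loop representation $T$ is
stable. Over $\widehat K$ it is a single Jordan block of size $p$, which is
not polystable. Thus even for stable representations, the incomplete case does
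not follow by applying the statement of \cite[Theorem~1.1]{BB} to
$E_{\widehat K}$. Tightness, in contrast, is preserved by every valued
extension, by Theorem~\ref{thm:main}.

\subsection{Descent fails for quadratic forms}\label{subsec:forms}

Let $h$ be a split norm on $K^2$ with orthogonal basis $e_1,e_2$. The induced
norm of a quadratic form $\varphi(ue_1+ve_2)=au^2+buv+cv^2$ is
\[
 \|\varphi\|_h=\max\Bigl\{\frac{|a|}{h(e_1)^2},\
 \frac{|b|}{h(e_1)h(e_2)},\ \frac{|c|}{h(e_2)^2}\Bigr\}.
\]
Take $K=\mathbb Q_2$ and $\varphi=x^2+y^2$, and require $\ell(h)=0$. By
\eqref{eq:integral}, we may assume that $e_1,e_2$ is a basis of
$\mathbb Z_2^2$. Then $h(e_1)h(e_2)=1$. A primitive vector $e$ has
$|\varphi(e)|=\frac12$ if $e\equiv(1,1)\bmod2$, and $|\varphi(e)|=1$
otherwise. At most one basis vector is of the first kind, so
\[
 \|\varphi\|_h^2\geq|\varphi(e_1)\varphi(e_2)|\geq\tfrac12.
\]
Over $\mathbb Q_2(\sqrt{-1})$, declare the vectors $(1,\pm\sqrt{-1})$
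orthogonal. In this basis $\varphi=4uv$, and $\ell(h)=0$ means
$h(e_1)h(e_2)=\frac12$. Hence $\|\varphi\|_h^2=\frac14$, which is smaller than
any value over $\mathbb Q_2$. So Theorem~\ref{thm:descent}(i) does not extend
to arbitrary linear representations of $\operatorname{GL}_n$.

\end{document}
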